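\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks
\begin{document}
\title{\textbf{Infinite volume solutions of the higher order Liouville equation and of a mixed order system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions $v=o(|x|^2)$ of $(-\Delta)^{n/2}v=(n-1)!e^{nv}$ in $\R^n$, $n\ge3$, without assuming finite volume. Suppose that $\int_{B_R}e^{nv}=O(R^\gamma)$, where $\gamma<\sqrt2$ if $n\le4$ and $\gamma<5/4$ if $n\ge5$. We prove that either $v$ is spherical, or $v$ is rotationally symmetric about a line $L$ and $v=-\kappa\dist(x,L)+O(1)$ with $\kappa>0$. Both cases occur. If the volume is regularly varying with any index $\rho<2$, then $\rho\in\{0,1,\frac32\}$, and $\frac32$ is impossible for solutions bounded from above. The restrictions on the volume growth also hold for the variational cases of the mixed order system of Huang and Niu.
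\end{abstract}

\section{Introduction}
This paper concerns the entire solutions of
\begin{equation}\label{eq}
(-\Delta)^{\frac n2}v=(n-1)!\,e^{nv}\quad\text{in }\R^n,\qquad v(x)=o(|x|^2)\ \text{at }\infty,
\end{equation}
where $n\ge3$, and of the mixed order system
\begin{equation}\label{sys}
-\Delta u=u^{p_1}e^{q_1v},\quad \Delta^2v=u^{p_2}e^{q_2v},\quad u>0\quad\text{in }\R^4,\qquad v(x)=o(|x|^2).
\end{equation}
Solutions of \eqref{sys} are classical. Solutions of \eqref{eq} are continuous and satisfy the equation in distributions; this makes sense for odd $n$ because $(-\Delta)^{n/2}\varphi=O(|x|^{-2n})$ for $\varphi\in C_c^\infty$. We write $V(R)=\int_{B_R}e^{nv}$ for \eqref{eq} and $V(R)=\int_{B_R}u^{p_2}e^{q_2v}$ for \eqref{sys}.

When $V$ is bounded, every solution of \eqref{eq} is \emph{spherical}:
\begin{equation}\label{sph}
v(x)=\ln\frac{2\lam}{1+\lam^2|x-x_0|^2}.
\end{equation}
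This extension of the planar theorem of Chen and Li \cite{CL} is due to Lin \cite{Lin} for $n=4$, to Wei and Xu \cite{WX} and Martinazzi \cite{Mar} for even $n$, and to Jin, Maalaoui, Martinazzi and Xiong \cite{JMMX} and Hyder \cite{Hy} for odd $n$. Yu \cite{Yu} and Huang and Niu \cite{HN} obtained corresponding theorems for conformally invariant cases of \eqref{sys}. Other mixed order systems are treated in \cite{CDH,DDZ,DQ}. All these results assume that the total curvature is finite.

In the plane one also knows what lies beyond this assumption. There $v_{zz}-v_z^2$ is entire, and by a theorem of Nevanlinna \cite{Nev} it is a polynomial if $V$ grows polynomially. So the growth exponent of $V$ belongs to $\{0,1,\frac32,2,\dots\}$. Starting from this fact, Eremenko, Gui, Li and Xu \cite{EGLX} showed that a solution bounded from above is spherical or belongs to an explicit family which is symmetric about a line; see also \cite{CLZ}. For $n\ge3$ there is no such holomorphic function. Solutions of infinite volume do exist. For $n=4$ one can add a variable to the radial solution in $\R^3$ studied by Lai and Ye \cite{LY}, and Albesiano \cite{Al} found nontrivial periodic solutions bifurcating from it. These examples are axially symmetric and decay linearly. We show that this structure is forced. Put
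\[
\gamma_3=\gamma_4=\sqrt2,\qquad \gamma_n=\tfrac54\quad(n\ge5).
\]

\begin{thm}\label{T1}
Let $v$ solve \eqref{eq}, and suppose that $V(R)=O(R^\gamma)$ for some $\gamma<\gamma_n$. This holds in particular if $v=O(|x|^\gamma)$. Then one of the following is true.

(i) $v$ has the form \eqref{sph}.

(ii) After a rigid motion, $v$ depends only on $x_1$ and $|x'|$, where $x'=(x_2,\dots,x_n)$, and is strictly decreasing in $|x'|$. Moreover, for some $\kappa>0$,
\[
\sup_{\R^n}\big|v(x)+\kappa|x'|\big|<\infty,\qquad \lim_{R\to\infty}\frac{V(R)}R=\frac{\kappa|S^n|}{\pi}.
\]
Case (ii) occurs for every $n\ge3$.
\end{thm}

Thus no solution has a volume growth exponent in $(1,\gamma_n)$. Also, every solution in Theorem \ref{T1} is bounded from above, and it is spherical as soon as $v\to-\infty$ at infinity. The planar form of the last statement is Question 1.1 of \cite{EGLX}.

The condition $v=o(|x|^2)$ forces $V(R)=o(R^2)$. For regular growth, such as $V(R)\sim cR^\rho$, we recover Nevanlinna's list in the whole range $\rho<2$.

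\begin{thm}\label{T2}
Let $v$ solve \eqref{eq}, and suppose that for some $\rho<2$
\begin{equation}\label{rv}
\lim_{R\to\infty}V(\lam R)/V(R)=\lam^\rho\quad\text{for all }\lam>0.
\end{equation}
Then $\rho\in\{0,1,\frac32\}$. The first two values correspond to (i) and (ii). If $\rho=\frac32$, then $v$ is not bounded from above, and along a sequence $R\to\infty$ the measures $R^ne^{nv(Rx)}dx/V(R)$ converge to a measure shared equally by three coplanar rays at angles $2\pi/3$.
\end{thm}

System \eqref{sys} is variational when $p_2=p_1+1$ and $q_2=q_1$. These exponents satisfy the condition for conformal invariance in \cite{HN}.

\begin{thm}\label{T3}
Let $(u,v)$ solve \eqref{sys} with $p_2=p_1+1\ge1$ and $q_2=q_1>0$. If $V(R)=O(R^\gamma)$ for some $\gamma<\sqrt2$, then either $V$ is bounded, or there are $\kappa>0$ and a line $L$ such that $V(R)/R\to16\pi\kappa$ and $v(Rx)/R\to-\kappa\dist(x,L)$ in $L^1_{loc}$. If \eqref{rv} holds with $\rho<2$, then $\rho\in\{0,1,\frac32\}$.
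\end{thm}

We expect that $\gamma_n$ can be replaced by $\frac32$, but we prove this only under \eqref{rv}. We do not decide whether $\rho=\frac32$ occurs for $n\ge3$, or whether all solutions in (ii) are periodic in $x_1$.

Our substitute for $v_{zz}-v_z^2$ is a matrix identity, Lemma \ref{Lmat}. It rests on Melnikov's symmetrization of the Cauchy kernel \cite{Mel}, in the coordinatewise form used in \cite{CMPT}. Our blow-down limits are relatives of the reflectionless measures of \cite{JN,PT}, but they may grow faster than linearly. We show that they are homogeneous by an inequality modelled on the monotonicity formula of Weiss \cite{We}. The symmetry comes from moving planes in integral form \cite{CLO}. As in the theory of constant mean curvature surfaces \cite{KKS}, we must first confine the solution to a straight cylinder.

Section 2 contains the integral representation and the matrix identity. Section 3 deals with growth of order at most one, and Section 4 with orders between one and two. Section 5 gives the precise decay of $v$. The theorems are proved in Section 6.

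\section{Preliminaries}
We view $\R^n$ as the hyperplane $t=0$ in $\R^{n+1}$, whose points are written $p=(x,t)$. Put $e_0=(0,1)$ and $K(p)=p/|p|^2$. Balls $B_r$ lie in $\R^n$. Fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $\chi_R=\chi(\cdot/R)$.

A \emph{pair} $(\mu,W)$ consists of a measure $\mu\ge0$ on $\R^n$ without atoms, with $\mu(B_r)=O(r^\beta)$ at infinity for some $\beta\in(1,2)$, and a function
\begin{equation}\label{rep}
W(p)=\int\Big[\ln|p-y|-(1-\chi(y))\big(\ln|y|-x\cdot K(y)\big)\Big]d\mu(y)+l(x),
\end{equation}
where $l$ is affine. The function $W$ is even in $t$ and smooth for $t\ne0$. With $d_y=|y-p|^2$ and $\Lambda(p)=\int d_y^{-1}d\mu(y)$, we have
\begin{equation}\label{lam}
W_t=t\Lambda,\qquad |D^2W|\le\Lambda,\qquad \mu(B_{|t|}(x))\le2t^2\Lambda .
\end{equation}
Double integrals are taken against $d\mu(y)d\mu(z)$ unless another measure is shown.

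For a vector field $X\in C^1_c(\R^n)$ set
\[
k_X(y,z)=(X(y)-X(z))\cdot K(y-z),\qquad I(X)=\lim_{t\to0}2\int X(y)\cdot\nabla_xW(y,t)\,d\mu(y).
\]
A component of $X$ along $e_0$ is ignored. Let $H_R=W-\int\ln|\cdot-y|\,\chi_R\,d\mu$. If $X$ is supported in $B_{R/2}$, symmetrization and dominated convergence show that the limit exists and
\begin{equation}\label{Isym}
I(X)=\iint k_X(y,z)\chi_R(y)\chi_R(z)+2\int X\cdot\nabla H_R\,d\mu .
\end{equation}
We call the pair \emph{$\eps$-balanced} if $|I(X)|\le\eps\int h\,d\mu$ whenever $h\ge0$ is continuous and $|k_X(y,z)|\le h(y)+h(z)$. For $\eps=0$ we say \emph{balanced}. The rescaled pair $(\mu(R\,\cdot)/M,W(R\,\cdot)/M)$ of an $\eps$-balanced pair is $\eps/M$-balanced.

For a solution of \eqref{eq} or \eqref{sys}, define $\mu=f\,dx$ by $(-\Delta)^{n/2}v=c_nf$. Here $c_n=\frac12(n-1)!|S^n|$, so that $(-\Delta)^{n/2}\ln|x|=-c_n\delta_0$. Testing with $\chi_r$ shows that $v=O(|x|^\gamma)$, $0\le\gamma<2$, implies $\mu(B_r)=O(r^\gamma)$.

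\begin{lemma}\label{Lrep}
Under the assumptions of any of the three theorems, there is an $\eps$-balanced pair $(\mu,W)$, for some $\eps>0$, with $W(\cdot,0)=-v$. Moreover $r^{-n}\int_{B_r}W^-=O(\ln r)$. For \eqref{eq},
\begin{equation}\label{vir}
I(X)=\frac2n\int\dv X\,d\mu .
\end{equation}
\end{lemma}
\begin{proof}
In all cases $\mu(B_r)=O(r^\beta)$ for some $\beta\in(1,2)$. Let $U$ be the integral in \eqref{rep} at $t=0$. The mean of $|U|$ on $B_r$ is $O(r^\beta\ln r)$, and $(-\Delta)^{n/2}(v+U)=0$. Hence the Fourier transform of $v+U$ is supported at the origin. So $v+U$ is a polynomial, and by its growth it is affine. In particular $v\in C^1$.

For \eqref{eq} we have $\nabla f=nf\nabla v$, which gives \eqref{vir}. The pair is $4$-balanced because $|\dv X|\le2nh$. For \eqref{sys}, let $g=u^{p_1}e^{q_1v}$ and $\Gamma=(4\pi^2|x|^2)^{-1}$. Then $f=ug/c_4$, and $u-\Gamma*g$ is a nonnegative constant by the Riesz decomposition. Integrating $X\cdot\nabla f$, we get
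\[
\frac{q_1}2I(X)=\int\dv X\,d\mu-\frac{p_2}{c_4}\iint k_X(y,z)\Gamma(y-z)g(y)g(z)\,dy\,dz .
\]
The last term is at most $2p_2\int h\,d\mu$ in absolute value.

Finally, $u\ge c(1+|x|)^{-2}$. So in both cases $\int_{B_r}e^{qv}$ grows polynomially for some $q>0$, and Jensen's inequality gives the bound on $W^-=v^+$.
\end{proof}

Let $t\ne0$ and $y\ne z$. Let $\varrho$ be the circumradius of the triangle $pyz$, and let $\Pi$ be the orthogonal projection onto the span of $y-p$ and $z-p$. Put $\omega=(y-z)/|y-z|$, and let $\delta$ be the vector from $x$ to the nearest point of the line $yz$. For $\xi\in\R^{n+1}$, the law of sines gives
\begin{equation}\label{ker}
\frac1{4\varrho^2}=\frac{t^2+|\delta|^2}{d_yd_z},\qquad
\frac{|\Pi\xi|^2}{4\varrho^2}=\frac{(t^2+|\delta|^2)(\xi\cdot\omega)^2+(\xi\cdot(\delta-te_0))^2}{d_yd_z}.
\end{equation}
Write $K_\xi=\xi\cdot K$. We define symmetric matrices $N_R(p)$, $E_R(p)$ and $A_R(p)$ by
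\[
N_R=\iint\frac{\Pi}{4\varrho^2}\chi_R(y)\chi_R(z),\qquad \xi\cdot E_R\xi=I\big(\chi_RK_\xi(\cdot-p)\,\xi\big),
\]
\begin{equation}\label{id}
N_R=\nabla W\otimes\nabla W+E_R+A_R .
\end{equation}
Since $\Pi$ has rank two,
\begin{equation}\label{cone}
0\le N_R\le\tfrac12(\tr N_R)\,\mathrm{Id}.
\end{equation}
The next lemma says that $A_R$ is almost independent of $p$.

\begin{lemma}\label{Lmat}
Let $(\mu,W)$ be $\eps$-balanced. Suppose that $|\nabla W(Re_0)|\le\theta$ and $\mu(B_r)\le\theta R(r/R)^\beta$ for $r\ge R$. If $p,q\notin\R^n$ and $|p|,|q|\le s\le R/8$, then
\begin{gather}
|A_R(p)|\le C\theta^2,\qquad |A_R(p)-A_R(q)|\le\frac{C\theta s}R\Big(\theta+\int_{B_{2R}}\frac{d\mu}{s+|y|}\Big),\label{A}\\
|E_R(p)|\le C\eps\Lambda(p),\qquad|\nabla W(p)|^2\le C\theta^2+C\eps\Lambda(p),\label{grad}
\end{gather}
where $C=C(n,\beta)$. Moreover $E_R(p)$ has a limit $E(p)$ as $R\to\infty$.
\end{lemma}
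\begin{proof}
Let $|\xi|=1$ and $X=K_\xi(\cdot-p)\xi$. We claim that
\begin{equation}\label{mel}
k_X(y,z)+K_\xi(y-p)K_\xi(z-p)=\frac{|\Pi\xi|^2}{4\varrho^2}.
\end{equation}
The left side is $\sum K_\xi(a)K_\xi(b)$, summed over the three vertices, where $a,b$ are the edges leaving a vertex. Identify the range of $\Pi$ with $\mathbb C$ and let $\zeta=\Pi\xi$. Then
\[
2K_\xi(a)K_\xi(b)=\mathrm{Re}\frac{\zeta^2}{ab}+|\zeta|^2\,\mathrm{Re}\frac1{a\bar b}.
\]
We have $\sum1/(ab)=0$, and $\sum\mathrm{Re}\,1/(a\bar b)=1/(2\varrho^2)$ by the law of sines. This proves \eqref{mel}.

Write $H=H_R$. We split $W=(W-H)+H$ in the definition of $I(\chi_RX)$ and use \eqref{mel} for the first part. The result is
\[
\xi\cdot A_R\xi=-(\partial_\xi H(p))^2-2\int K_\xi(y-p)\big(\xi\cdot\nabla_xH(y)-\partial_\xi H(p)\big)\chi_R\,d\mu ,
\]
where the integral involving $\nabla_xH(y)$ is a limit as in the definition of $I$. For $|x|\le R/2$ and $|t|\le R$, the assumptions give $|D^2H|\le C\theta/R$ and $|\nabla H|\le C\theta$.

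Split $\chi_R=\chi_{R/4}+(\chi_R-\chi_{R/4})$. In the first part the integrand is bounded by $C\theta/R$, and its $p$-gradient by $C\theta/(R|y-p|)$. For the second part we use that
\[
\Big|\int Y\cdot\nabla_xH\,d\mu\Big|\le C\theta^2R^2\|DY\|_\infty\quad\text{for }Y\in C_c^1(B_{2R}).
\]
Indeed, $|\nabla H_{4R}|\le C\theta$ on $B_{2R}$, and the kernel coming from $H-H_{4R}$ is bounded by $C\|DY\|_\infty$ after symmetrization. For $Y=(\chi_R-\chi_{R/4})X$ we have $|DY|\le CR^{-2}$. The difference of the fields belonging to $p$ and $q$ has derivative at most $CsR^{-3}$. This gives \eqref{A}.

Next, $|k_{\chi_RX}|\le C/d_y+C/d_z$, which bounds $E_R$. For $R'>R$ the field $(\chi_{R'}-\chi_R)X$ admits $h=C(R+|y|)^{-2}$, so $E_R$ converges. Finally, \eqref{id} and \eqref{cone} give $|\nabla W|^2\le\frac12|\nabla W|^2+C|E_R+A_R|$.
\end{proof}

In particular, for a balanced pair $W$ is locally Lipschitz in $\R^{n+1}$, and locally $\mu(B_r(x))\le Cr$.

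\begin{lemma}\label{Lcpt}
Let $(\mu_j,W_j)$ be $\eps_j$-balanced, with $\eps_j\to0$. Suppose that $\mu_j(B_r)\le Cr^\beta$ for $r\ge1$, $W_j(e_0)\le C$ and $\int_{B_1}W_j^-\le C$. Then a subsequence converges to a balanced pair $(\mu,W)$, in the sense that $\mu_j\to\mu$ vaguely and $W_j\to W$ in $L^1_{loc}(\R^n)$ and in $C^\infty_{loc}(\{t\ne0\})$. The matrices $A_R(p)$ converge as well.
\end{lemma}
\begin{proof}
The integrals in \eqref{rep} are bounded at $e_0$ and in $L^1(B_1)$. So $l_j(0)\le C$ and $\int_{B_1}l_j^-\le C$, and the coefficients of $l_j$ are bounded. Take a subsequence along which $\mu_j$ and $l_j$ converge. Then $W_j$ converges as stated, since $\beta<2$.

By \eqref{lam} and \eqref{grad}, locally $\mu_j(B_t(x))\le C(t+\eps_j)$. Hence $\mu$ has no atoms. The kernels in \eqref{Isym} and in $N_R$ are bounded, and continuous off the diagonal. So $I(X)$ and $N_R(p)$ converge, and the limit of $I(X)$ is $0$.
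\end{proof}

For the pair of Lemma \ref{Lrep}, let $M(r)=\mu(B_r)$. We call $\rho=\limsup_{r\to\infty}\ln M(r)/\ln r<2$ its \emph{order}. Let $\mathcal C_\rho$ be the set of balanced pairs with
\[
\mu(B_r)\le r^\rho\ \text{ for all }r>0,\qquad W\ge0,\qquad W(0)=0 .
\]

\begin{lemma}\label{Lpeak}
If $M(r)/r$ is unbounded, there are $R_j\to\infty$ with $M(R_j)/R_j\to\infty$ such that the pairs rescaled by $R_j$ and $M(R_j)$ converge to some $(\mu_*,W_*)\in\mathcal C_\rho$ with $\mu_*\ne0$.
\end{lemma}
\begin{proof}
We use P\'olya peaks. Let $\rho_j=\max\{1,\rho-1/j\}$. Choose $r_j\ge j$ such that the maximum of $M(r)/r^{\rho_j}$ on $(0,r_j]$ is attained at $r_j$ and exceeds $j$. Let $R_j$ maximize $M(r)/r^{\rho+1/j}$ on $[r_j,\infty)$. Then $M(R_j)\ge jR_j$, and the rescaled pairs satisfy
\[
\mu_j(B_1)=1,\qquad\mu_j(B_r)\le\max\{r^{\rho_j},r^{\rho+1/j}\}.
\]
For $t\le1$ we have $W_j(te_0)=W_j(0)+\frac12\int\ln(1+t^2/|y|^2)\,d\mu_j\le o(1)+Ct^{\rho_j}$. Also $W_j^-\to0$ in $L^1_{loc}$ by Lemma \ref{Lrep}. Now apply Lemma \ref{Lcpt}.
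\end{proof}

\section{Growth of order at most one}
Given a unit vector $e\in\R^n$, a prime denotes the component in $\R^n$ orthogonal to $e$. We put
\[
w=\partial_eW+i\sqrt{|\nabla'W|^2+W_t^2}.
\]

\begin{pro}\label{Plin}
Let $(\mu,W)$ be $\eps$-balanced, with $\mu(B_r)=O(r)$ and $r^{-n}\int_{B_r}W^-=o(r)$ at infinity. Then there are $\kappa\ge0$ and a line $L=\R e$ such that, as $R\to\infty$,
\begin{equation}\label{down}
\Big(\frac{\mu(R\,\cdot)}R,\frac{W(R\,\cdot)}R\Big)\to\Big(\frac\kappa\pi\mathcal H^1|_L,\ \kappa\dist(\cdot,L)\Big),\qquad A_R(p)\to\kappa^2e\otimes e .
\end{equation}
For $t\neq0$,
\begin{equation}\label{schw}
|w^2+\kappa^2|+t^2\iint\frac{|\omega'|^2}{d_yd_z}\le C\eps\Lambda .
\end{equation}
If $\kappa=0$, then $\mu(\R^n)\le C\eps$.
\end{pro}
\begin{proof}
We have $W(Re_0)=W(e_0)+\int_1^Rt\Lambda\,dt\le CR$, so Lemma \ref{Lcpt} applies to the rescaled pairs. In particular $\nabla W(Re_0)$ is bounded, and Lemma \ref{Lmat} applies with $\theta$ independent of $R$. Thus $N_R(p)$ increases to a finite limit $N(p)$. Hence $A_R(p)$ converges, and by \eqref{A} its limit $A$ does not depend on $p$.

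Let $(\bar\mu,\bar W)$ be a limit of rescaled pairs; then $\bar W\ge0$. For fixed $p$, \eqref{A} gives $A_{\lam R}(Rp)-A_{\lam R}(e_0)=O(\lam^{-1}\ln\lam)$. Letting $R\to\infty$ and then $\lam\to\infty$, we obtain
\[
\bar N=\nabla\bar W\otimes\nabla\bar W+A .
\]
The integral $\tr N(e_0)$ converges, so its part over $|y|,|z|>\eta R$ tends to $0$ for each $\eta>0$. This integral is invariant under the rescaling. Therefore any two points in the support of $\bar\mu$ are collinear with $0$, and $\bar\mu$ is carried by a line $L=\R e$.

If $\bar\mu=0$, then $\bar W$ is affine, nonnegative and zero at $e_0$. So $\bar W=0$ and $A=0$. Suppose $\bar\mu\ne0$. On the plane spanned by $e$ and $e_0$, \eqref{ker} gives $\bar N=\bar W_t^2(e\otimes e+e_0\otimes e_0)$. The mixed entries show that $\bar W_t\nabla_x\bar W$ is constant there. It is also odd in $t$, so $\nabla_x\bar W=0$ on this plane, and $A=\bar W_t^2\,e\otimes e$. Hence the Poisson integral $\bar W_t$ is a constant $\kappa>0$ for $t>0$. It follows that $\bar\mu=\frac\kappa\pi\mathcal H^1|_L$ and that $\bar W-\kappa\dist(\cdot,L)$ is constant. The constant is zero because $0\le\bar W(te_0)\le Ct$. In both cases $A$ determines the limit, and \eqref{down} follows.

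Now restrict the nonnegative form $N^\perp=\frac12(\tr N)\mathrm{Id}-N$ to a plane containing $e$ and $\nabla W(p)$. Since $N=\nabla W\otimes\nabla W+\kappa^2e\otimes e+E$, the restriction differs by $O(|E|)$ from a traceless form with eigenvalues $\pm\frac12|w^2+\kappa^2|$. Therefore
\begin{equation}\label{alg}
|w^2+\kappa^2|+e\cdot N^\perp e\le C|E| .
\end{equation}
As $\delta\perp\omega$, we have $|\delta\cdot e|\le|\delta||\omega'|$. So \eqref{ker} and \eqref{alg} give \eqref{schw}. If $\kappa=0$, then $t^2\Lambda\le C\eps$, and we let $t\to\infty$.
\end{proof}

\begin{pro}\label{Pone}
If the pair of Lemma \ref{Lrep} has order $\rho\le1$, then $M(r)=O(r)$.
\end{pro}
\begin{proof}
Otherwise $\rho=1$ and Lemma \ref{Lpeak} applies. Proposition \ref{Plin} holds for $(\mu_*,W_*)$ with $\eps=0$, and $\kappa>0$ since $\mu_*\ne0$. Let $A^j$ denote the matrices of the rescaled pairs. For each fixed large $\lam$ and all large $j$, these pairs satisfy the assumptions of Lemma \ref{Lmat} at radius $\lam$, with $\theta$ independent of $\lam$. For the original pair, $N_R(e_0)-A_R(e_0)$ is bounded in $R$. So, as $j\to\infty$,
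\[
\frac{R_j^2}{M(R_j)^2}N_{\lam R_j}(e_0)=A^j_\lam(e_0/R_j)+o(1)=A^j_\lam(e_0)+O(\lam^{-1}\ln\lam)+o(1).
\]
Letting $j\to\infty$ and then $\lam\to\infty$, we find that $\kappa^2e\otimes e$ satisfies \eqref{cone}. This is impossible for a matrix of rank one.
\end{proof}

\section{Intermediate growth is impossible}
In this section $1<\rho<2$. For $(\mu,W)\in\mathcal C_\rho$ we have
\[
W(x)=\int G(x,y)\,d\mu(y),\qquad G(x,y)=\ln\frac{|x-y|}{|y|}+x\cdot K(y).
\]
Indeed, the difference of the two sides is affine and vanishes at $0$. Its negative part has mean $O(r^\rho)$ on $B_r$ as $r\to0$, so it is zero. The set $\mathcal C_\rho$ is compact by Lemma \ref{Lcpt}. It is invariant under the \emph{dilations}, that is, the rescalings with $M=R^\rho$. A \emph{cone} is an element fixed by all dilations.

\begin{lemma}\label{Lcone}
If $\mathcal C_\rho$ contains a nonzero cone, then $\rho=\frac32$, and its measure is shared equally by three coplanar rays at angles $2\pi/3$.
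\end{lemma}
\begin{proof}
Write $\mu=r^{\rho-1}dr\otimes m$, with $m$ a measure on $S^{n-1}$. Since $x\cdot\nabla_xW=\rho W-tW_t$, we have $0=I(\phi(|y|)y)=2\rho\int\phi W\,d\mu$ for every test function $\phi$. Thus $W=0$ on the support of $\mu$.

The restriction of $\ln|x-y|$ to a two-dimensional plane $P$ is subharmonic, and strictly so if $y\notin P$. Hence the restriction $\varphi$ of $W$ to a great circle satisfies $\varphi''+\rho^2\varphi\ge0$. Suppose two points in the support of $m$ are joined by an arc shorter than $\pi/\rho$. Then $\varphi=0$ on that arc by Wirtinger's inequality, and $\mu$ is carried by its plane. So either $\mu$ is planar, or all angles in the support of $m$ are at least $\pi/\rho$.

In the planar case $\varphi''+\rho^2\varphi=2\pi m$. So $\{\varphi>0\}$ consists of arcs of length $\pi/\rho$, and $m$ is carried by their endpoints. In both cases, therefore, $m=\sum_{j=1}^km_j\delta_{\sigma_j}$ with $m_j>0$. Integration along the rays gives
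\[
W(x)=\frac{\pi|x|^\rho}{\rho\sin\pi\rho}\sum_jm_j\cos\rho\psi_j(x),
\]
where $\psi_j(x)$ is the angle between $x$ and $-\sigma_j$. We test $I=0$ with fields normal to the $i$-th ray and supported near $\sigma_i$. This shows:
\begin{equation}\label{force}
\text{the gradient at $\sigma_i$ of the sum over $j\ne i$ is parallel to $\sigma_i$.}
\end{equation}
In the planar case, \eqref{force} says that the one-sided derivatives of $\varphi$ at $\sigma_i$ are $\pm\pi m_i$. So the arcs fill the circle and all $m_i$ are equal. Then $2\rho$ is an integer, and the conclusion follows.

It remains to exclude the nonplanar case. Here $k\ge3$, so some angle is at most $2\pi/3$, and $\rho\ge\frac32$. The $\sigma_j$ have pairwise negative inner products, so any $k-1$ of them are linearly independent. For $i\ne j$ put
\[
\psi_{ij}=\psi_j(\sigma_i)\in(0,\pi-\pi/\rho],\qquad U_{ij}=\frac{\sin\rho\psi_{ij}}{\sin\psi_{ij}}>0 .
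\]
By \eqref{force}, $\sum_{j\ne i}m_jU_{ij}\sigma_j$ is parallel to $\sigma_i$. So there is a relation $\sum m_jb_j\sigma_j=0$, unique up to a factor, and $k\ge4$. Since $U_{ij}=U_{ji}$, we can normalize it so that $b_j>0$ and $U_{ij}=b_ib_j$. Its inner product with $\sigma_i$ gives
\begin{equation}\label{c1}
m_i=\sum_{j\ne i}m_j\frac{b_j}{b_i}\cos\psi_{ij}=\sum_{j\ne i}m_jb_j^2\frac{\sin2\psi_{ij}}{2\sin\rho\psi_{ij}}\ge\frac1{2\rho}\sum_{j\ne i}m_jb_j^2 .
\end{equation}
Here we used that $\sin2\psi/\sin\rho\psi$ is decreasing, and that its value at $\pi-\pi/\rho$ is $\sin(\alpha/\rho)/\sin\alpha\ge1/\rho$, where $\alpha=(2-\rho)\pi$. Next, $W(\sigma_i)=0$ and the first equality in \eqref{c1} give
\begin{equation}\label{c2}
m_i(\cos\rho\pi+b_i^2)=\sum_{j\ne i}m_j\frac{\sin(\rho-1)\psi_{ij}}{\sin\psi_{ij}}\ge(\rho-1)\sum_{j\ne i}m_j .
\end{equation}
Summing \eqref{c1} and \eqref{c2} over $i$ and using $k\ge4$, we get $3(\rho-1)\le\cos\rho\pi+\frac23\rho$. Hence $\frac12+\frac73(\rho-\frac32)\le\pi(\rho-\frac32)$, which is false for $\frac32\le\rho<2$.
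\end{proof}

Let $D$ be the smallest even integer with $D\ge n$. For integers $k\ge0$ put
\[
Q_k(\zeta)=\prod_{j=0}^{D/2-1}\big((k+2j)^2-\zeta^2\big),\qquad S_k(\tau)=\tau\,\mathrm{Im}\frac1{Q_k(\rho+i\tau)} .
\]

\begin{lemma}\label{Lmult}
If $k\ge1$, or if $k=0$ and $\rho<\gamma_n$, then $S_k(\tau)\ge c\,\tau^2(1+\tau^2)^{-D}$ for some $c=c(k,\rho,n)>0$.
\end{lemma}
\begin{proof}
The function $S_k|Q_k|^2/\tau^2$ is an even polynomial in $\tau$, and we must show that it is positive. For $D=4$ it equals $2\rho(k^2+(k+2)^2-2\rho^2+2\tau^2)$.

In general let $\zeta=\rho+i\tau$, $\tau>0$, and $\vartheta_l=-\arg(l^2-\zeta^2)\in(0,\pi)$. These numbers decrease with $l$. So $-\arg Q_k$ lies between $\vartheta_k$ and $\Sigma_1=\sum_{j\ge0}\vartheta_{2j+1}$ if $k\ge1$, and between $\vartheta_0$ and $\Sigma_0=\sum_{j\ge0}\vartheta_{2j}$ if $k=0$. Both sums tend to $\pi$ as $\tau\to0$. By the product formulas for $\cos\frac{\pi\zeta}2$ and $\zeta\sin\frac{\pi\zeta}2$, the numbers $\sin\Sigma_1$ and $\sin\Sigma_0$ are positive multiples of
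\[
\sin\tfrac{\pi\rho}2\sinh\tfrac{\pi\tau}2\qquad\text{and}\qquad
\tau\sin\tfrac{\pi\rho}2\cosh\tfrac{\pi\tau}2+\rho\cos\tfrac{\pi\rho}2\sinh\tfrac{\pi\tau}2 .
\]
The first is at least $c\tau$. So is the second when $\rho\le\frac54$, because then $\frac{\pi\rho}2|\cot\frac{\pi\rho}2|<1$. Thus $-\arg Q_k\in(0,\pi)$, and for small $\tau$ its distance from the endpoints is at least $c\tau$.
\end{proof}

\begin{pro}\label{Pgap}
Let $(\mu,W)\in\mathcal C_\rho$.

(a) If $\rho<\gamma_n$, then $\mu=0$.

(b) If $\mu(B_r)=r^\rho$ for all $r$, then every limit of its dilations as $R\to\infty$ is a nonzero cone.
\end{pro}
\begin{proof}
Regard $\nu=|y|^{-\rho}\mu$ as a measure on $\R^D\setminus\{0\}=\R\times S^{D-1}$, with coordinate $s=\ln|y|$. Its mass on slabs of unit width is bounded. Write $s'=\ln|z|$ and consider the dilation invariant kernel
\[
T(y,z)=(|z|/|y|)^\rho\,(y\cdot\nabla_y-\rho)G(y,z).
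\]
It decays exponentially in $|s-s'|$, since $1<\rho<2$. Near the diagonal it is $O(|y|/|y-z|)$, and its symmetric part $T^{sym}$ has only a logarithmic singularity. Put $\mathcal D(\sigma)=\iint T^{sym}d\sigma\,d\sigma$.

Step 1: a lower bound. Let $\sigma$ be smooth with compact support, and let $\Phi=|y|^{-\rho}\int G(y,z)|z|^\rho d\sigma(z)$. Then $\mathcal D(\sigma)=\int\partial_s\Phi\,d\sigma$, and $\Phi$ decays exponentially in $|s|$. For a spherical harmonic $Y$ of degree $k$,
\[
(-\Delta)^{D/2}(r^\zeta Y)=Q_k(\zeta)r^{\zeta-D}Y .
\]
So the components of degree $k$ satisfy $Q_k(\rho+\partial_s)\Phi_k=-c_D\sigma_k$. Plancherel's theorem in $s$ gives
\begin{equation}\label{pl}
\mathcal D(\sigma)=\frac{c_D}{2\pi}\sum_k\int_\R S_k(\tau)\|\hat\sigma_k(\tau)\|^2_{L^2(S^{D-1})}d\tau .
\end{equation}
Let $\eta(s)=\eta_0(s/\ell)$, where $\eta_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. We mollify $\eta\nu$ over $\R\times SO(D)$. Then $\mathcal D$ converges, because locally $\nu(B_r(y))\le Cr$. In case (a) all terms of \eqref{pl} are nonnegative. In case (b) this holds for $k\ge1$, and the term $k=0$ is $O(\int|\eta'|^2)=O(1/\ell)$, since the $s$-marginal of $\nu$ is $\rho\,ds$.

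Step 2: an upper bound. Write $\eta(s)\eta(s')=\eta(s)^2+\eta(s)(\eta(s')-\eta(s))$. The contribution of the first term to $\mathcal D(\eta\nu)$ is
\[
\tfrac12I\big(\eta^2|y|^{-2\rho}y\big)-\rho\int\eta^2|y|^{-2\rho}W\,d\mu\le0 .
\]
Since $\int|s-s'||T|\,d\nu(z)\le C$, we obtain $\mathcal D(\eta\nu)\le C\ell^{-1}\nu(\{|s|\le2\ell\})$.

Step 3: conclusion. For $g\in C_c^\infty(\R)$ and a spherical harmonic $Y$, put $a(s)=\int g(s'-s)Y\,d\nu$. In case (b), $a$ is constant if $Y$ is. Steps 1 and 2, Lemma \ref{Lmult} and Fatou's lemma yield
\begin{equation}\label{diss}
\int_\R|a'|^2ds\le C(g,Y)\liminf_{\ell\to\infty}\frac{\nu(\{|s|\le2\ell\})}\ell<\infty .
\end{equation}
Dilations act by translation in $s$. So for a limit of dilations as $R\to0$ or $R\to\infty$, all the functions $a$ are constant, and the limit is a cone. This proves (b).

In case (a) these cones vanish by Lemma \ref{Lcone}. Hence the mass of $\nu$ on unit slabs tends to zero as $|s|\to\infty$, and the right side of \eqref{diss} is zero. So $(\mu,W)$ is itself a cone, and $\mu=0$.
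\end{proof}

\section{The precise decay of $v$}
In this section $v$ solves \eqref{eq}, and Proposition \ref{Plin} holds for its pair with $\kappa>0$ and $e=e_1$. By \eqref{vir}, \eqref{id} and \eqref{down},
\begin{equation}\label{hess}
\xi\cdot N\xi=W_\xi^2+\frac2nW_{\xi\xi}+\kappa^2\xi_1^2\quad\text{for }\xi\in\R^n .
\end{equation}
Since $N\ge0$, \emph{the function $e^{nW/2}$ is convex in $x'$}. By continuity this also holds at $t=0$. The trace of \eqref{hess} and the mixed entries of \eqref{id} give
\begin{gather}
W_t^2+2\iint\frac{|\delta|^2}{d_yd_z}=\kappa^2+|\nabla_xW|^2+\frac2n\Delta_xW,\label{tr}\\
\iint\frac{\delta}{d_yd_z}=-\Lambda\nabla_xW-\frac1n\nabla_x\Lambda .\label{mix}
\end{gather}
From \eqref{lam} and \eqref{schw} we get, for all $x$ and all $t\ge1$,
\begin{equation}\label{unif}
\Lambda+|\partial_1W|+\big||\nabla W|-\kappa\big|\le\frac Ct,\qquad
\mu(B_t(x))+\iint_{B_t(x)\times B_t(x)}|\omega'|^2\le Ct .
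\end{equation}
In particular, the function
\[
J(x)=W(x,1)-W(x,0)=\frac12\int\ln(1+|x-y|^{-2})\,d\mu(y)\ge0
\]
has uniformly bounded means on unit segments. By \eqref{down} and \eqref{unif}, $W(a,x',1)\to\infty$ as $|x'|\to\infty$, for each $a\in\R$. Let $c(a)$ be a minimum point of this function of $x'$, and let $m(a)$ be the minimum.

\begin{lemma}\label{Lcore}
We have $|c(b)-c(a)|\le C(1+|b-a|)^{1/2}$. There is $R_1$ such that $f(x)\le Ce^{-\kappa|x'-c(x_1)|}$ whenever $|x'-c(x_1)|\ge R_1$.
\end{lemma}
\begin{proof}
We first claim that, as $r\to\infty$ and uniformly in $a$,
\begin{equation}\label{ubd}
r^{-1}\big[W((a,c(a),0)+rp)-m(a)\big]\to\kappa|(x',t)|
\end{equation}
in the sense of Lemma \ref{Lcpt}. That lemma applies along any sequences $a_j$ and $r_j\to\infty$, by \eqref{unif} and the bound on $J$. By \eqref{unif}, a limit $\bar W$ is independent of $x_1$, satisfies $|\nabla\bar W|=\kappa$, and has its measure on one line parallel to $e_1$. So $\bar W$ is the sum of $\kappa'|(x'-b,t)|$ and an affine function of $x'$. By the choice of $c(a)$, $\bar W\ge0=\bar W(0)$. Hence $\kappa'>0$. Then $|\nabla\bar W|=\kappa$ forces the affine part to be constant and $\kappa'=\kappa$, and \eqref{ubd} follows.

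Since $W$ is Lipschitz for $t\ge1$, there is $R_0\ge1$ such that, for $r\ge R_0$, we have $\mu(B_r(a,c(a)))\ge\kappa r/2$ and
\begin{equation}\label{near}
\big|W(x,1)-m(a)-\kappa|x'-c(a)|\big|\le\kappa r/4\quad\text{if }|x_1-a|\le r,\ |x'-c(a)|\le r .
\end{equation}
By convexity, $|c(b)-c(a)|\le r$ when $|b-a|\le r$. Let $c(a,r)$ be the $\mu$-mean of $y'$ on $B_r(a,c(a))$. The Cauchy--Schwarz inequality and \eqref{unif} give
\[
|c(a,2r)-c(a,r)|+|c(b,r)-c(a,r)|\le C\sqrt r\quad\text{if }r\ge\max\{R_0,|b-a|\}.
\]
As $|c(a,R_0)-c(a)|\le R_0$, summation over dyadic radii proves the first assertion.

On $B_1(a,c(a))$ we have $v\ge-m(a)-C$, so $m(a)\ge-C$ by \eqref{unif}. Let $|x'-c(a)|$ be large. The segment from $c(a)$ to $x'$ contains a point $x''$ with $|x''-x'|\le1$ and $J(a,x'')\le C$. By \eqref{near},
\[
W(a,x'',0)\ge m(a)+\tfrac\kappa2|x'-c(a)|>W(a,c(a),0).
\]
Convexity gives $W(a,x',0)\ge W(a,x'',0)$, and the second assertion follows.
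\end{proof}

\begin{lemma}\label{Laxis}
The function $c$ is bounded. After a translation in $x'$,
\begin{equation}\label{bar}
t\nabla'W(x,t)=t\int\frac{x'-y'}{d_y}\,d\mu(y)\to\kappa x'\quad\text{as }t\to\infty,
\end{equation}
uniformly for $x_1\in\R$ and bounded $x'$.
\end{lemma}
\begin{proof}
Take $x=(a,c(a))$ and $t\ge R_0$. By \eqref{unif}, $\int d_y^{-\alpha}d\mu\le Ct^{1-2\alpha}$ for $\alpha>\frac12$. By Lemma \ref{Lcore}, if $C_1$ is large, then $f(y)\le C\exp(-d_y^{1/4})$ outside the set
\[
\Omega=\{y:|y'-x'|\le C_1d_y^{1/4}\}.
\]
So $\int|x'-y'|d_y^{-1}d\mu\le Ct^{-1/2}$. By \eqref{rep}, $\nabla'W-\int(x'-y')d_y^{-1}d\mu$ does not depend on $p$. It tends to $0$ as $t\to\infty$ by \eqref{down}. This proves the equality in \eqref{bar}, and $|\nabla'W|\le Ct^{-1/2}$ at our points. Then \eqref{tr} and \eqref{unif} give $\iint|\delta|^2/(d_yd_z)\le C/t$.

Let $\xi\perp e_1$ be a unit vector in $\R^n$, and put $\xi_y=\xi\cdot(y-x)$. We differentiate \eqref{tr} in the direction $\xi$. We use $\nabla_x|\delta|^2=-2\delta$, identity \eqref{mix}, and $\nabla_xW_\xi=\Lambda\xi-2\int\xi_y(y-x)d_y^{-2}d\mu$. The result is
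\[
2\Lambda\,\partial_t(tW_\xi)=-4\nabla_xW\cdot\int\frac{\xi_y(y-x)}{d_y^2}d\mu-8\iint\frac{|\delta|^2\xi_y}{d_y^2d_z}+O\Big(\int\frac{|\xi_y|}{d_y^2}d\mu\Big).
\]
Each term on the right is $O(t^{-5/2})$. For the first, use $|\partial_1W|\le C/t$ and $|\nabla'W|\le Ct^{-1/2}$. For the second, use $|\xi_y|/d_y\le Ct^{-3/2}$ on $\Omega$ and $|\delta|^2\le d_y$ outside $\Omega$. Since $\Lambda\ge\kappa/(4t)$, we obtain
\[
t\nabla'W(a,c(a),t)=b(a)+O(t^{-1/2})
\]
uniformly in $a$, with a bounded function $b$.

By \eqref{ubd}, $tD_x^2W(x,t)\to\kappa(\mathrm{Id}-e_1\otimes e_1)$, uniformly for $x$ at bounded distance from the graph of $c$. Hence $b(a)-\kappa c(a)$ is constant, and $c$ is bounded. We translate so that the constant is zero, and \eqref{bar} follows.
\end{proof}

\begin{pro}\label{Pdec}
The function $v+\kappa|x'|$ is bounded in $\R^n$.
\end{pro}
\begin{proof}
By Lemmas \ref{Lcore} and \ref{Laxis}, every moment of $|y'|$ with respect to $\mu$ is bounded on the slabs $j\le y_1\le j+1$, uniformly in $j$.

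Step 1: $W(a,0,t)=\kappa t+O(1)$ for $t\ge1$, uniformly in $a$. Take $x=(a,0)$, and put $r_y=|y-x|$. By \eqref{ker} and \eqref{hess},
\[
W_t^2-\kappa^2=\iint\frac{t^2|\omega'|^2-B^2}{d_yd_z}+(\partial_1W)^2+\frac2n\partial_1^2W,\qquad B=|\omega_1\delta-\delta_1\omega| .
\]
Here $\partial_1^2W=-W_{tt}+O(t^{-3})$. Also $B=|\omega_1y'-(y_1-a)\omega'|=r_y|\omega'|+O(|y'|)$, and the same holds with $z$ in place of $y$. We have $|\omega'|\le C(1+|y'|+|z'|)/(1+|y_1-z_1|)$. So replacing $B^2$ by $r_yr_z|\omega'|^2$ causes an error of at most
\[
\frac C{t^2}+\sum_{i,j\in\mathbb Z}\frac C{(t+|i|)(t+|j|)^2(1+|i-j|)}\le\frac{C\ln2t}{t^2}.
\]
Furthermore,
\[
\frac{t^2-r_yr_z}{d_yd_z}=\partial_tF,\qquad F=\frac{\arctan(t/r_y)-\arctan(t/r_z)}{r_y-r_z},\qquad|F|\le\frac{\pi t}{2\sqrt{d_yd_z}} .
\]
The same summation over slabs shows that $\iint|\omega'|^2|F|\le C$. Since $W_t-\kappa=O(1/t)$, we arrive at
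\[
2\kappa(W_t-\kappa)=\partial_t\Big(\iint|\omega'|^2F-\frac2nW_t\Big)+O(t^{-2}\ln2t).
\]
Thus $W(a,0,t)=W(a,0,1)+\kappa t+O(1)$. By \eqref{unif}, $W(a,0,t)-W(0,0,t)\to0$ as $t\to\infty$. So $W(a,0,1)$ is bounded.

Step 2: $v=-\kappa|x'|+J+O(1)$. Let $p=(x,1)$ and $q=(x_1,0,\sqrt{1+|x'|^2})$. By \eqref{lam} and the equality in \eqref{bar},
\[
|W(p)-W(q)|=\Big|\int\ln\frac{|p-y|}{|q-y|}d\mu\Big|\le|x'|\int|y'|\Big(\frac1{|p-y|^2}+\frac1{|q-y|^2}\Big)d\mu\le C .
\]
Now use Step 1.

Step 3: $f$ is bounded, and hence so is $J$. We argue as Brezis and Merle \cite{BM}. Suppose $v(x^j)\to\infty$. By Lemma \ref{Lcore} the points $x^j$ stay at bounded distance from the axis. Translate them to the origin. Along a subsequence, the translated measures $\mu_j$ converge vaguely to some $\bar\mu$.

If $\bar\mu(\{0\})<1$, Step 2 and Jensen's inequality bound $e^{nv_j}$ in $L^q$ near $0$, for some $q>1$. Then $J_j(0)$ is bounded, a contradiction. If $\bar\mu(\{0\})\ge1$, the $L^1_{loc}$ limit of $J_j$ is at least $-\ln|x|$. Then Step 2 and Fatou's lemma give $\mu_j(B_1)\to\infty$, contrary to \eqref{unif}.
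\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T3}}
Consider the pair of Lemma \ref{Lrep}, for either \eqref{eq} or \eqref{sys}. By Lemma \ref{Lpeak} and Proposition \ref{Pgap}(a), its order does not lie in $(1,\gamma_n)$. If the order is at most $1$, then Propositions \ref{Pone} and \ref{Plin} show that either $V$ is bounded or \eqref{down} holds with $\kappa>0$. If \eqref{rv} holds with $1<\rho<2$, then the order is $\rho$, and $\mu_*(B_r)=r^\rho$ in Lemma \ref{Lpeak}. So $\rho=\frac32$ by Proposition \ref{Pgap}(b) and Lemma \ref{Lcone}. This proves Theorem \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T1}]
If $V$ is bounded, $v$ is spherical by the theorem quoted in the Introduction. Otherwise Section 5 applies, and it remains to prove the symmetry and the monotonicity. By Proposition \ref{Pdec}, $f\le Ce^{-n\kappa|x'|}$. Hence $\nabla v$ and $D^2v$ are bounded.

For $\lam\ge0$ let $\Sigma_\lam=\{x_2>\lam\}$, and let $x^\lam$ be the reflection of $x$ in $\partial\Sigma_\lam$. The function $S_\lam(x)=(v(x^\lam)-v(x))/(x_2-\lam)$ is bounded and continuous on $\overline\Sigma_\lam$. Integrating the formula for $\nabla'W$ in \eqref{bar} and letting $t\to0$, we get
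\begin{equation}\label{mp}
S_\lam(x)=\frac1{2(x_2-\lam)}\int_{\Sigma_\lam}\ln\Big(1+\frac{4(x_2-\lam)(y_2-\lam)}{|x-y|^2}\Big)\big(f(y^\lam)-f(y)\big)dy .
\end{equation}
Since $f(y)-f(y^\lam)\le nf(y)(y_2-\lam)S_\lam^-(y)$, it follows that
\[
S_\lam^-(x)\le2n\|S_\lam^-\|_\infty\int_{\{S_\lam<0\}}\frac{|y'|^2f(y)}{|x-y|^2}dy .
\]
We have $\int_\R|x-y|^{-2}dy_1=\pi/|x'-y'|$, which is locally integrable in $\R^{n-1}$. So there is $R_2$ with the following property: if $S_\lam\ge0$ for $|x'|\le R_2$, then $S_\lam\ge0$ in $\Sigma_\lam$. In particular $S_\lam\ge0$ for $\lam\ge R_2$.

Let $\lam_0\ge0$ be the smallest number such that $S_\lam\ge0$ for all $\lam\ge\lam_0$. Suppose $\lam_0>0$. Then there are $\lam_j\to\lam_0$ and points $x^j\in\Sigma_{\lam_j}$, within distance $R_2$ of the axis, with $S_{\lam_j}(x^j)<0$. We translate along the axis so that $x^j_1=0$ and pass to a limit $\bar v$ in $C^1_{loc}$. It satisfies \eqref{mp}, and $\bar S_{\lam_0}\ge0$ vanishes at a point of $\overline\Sigma_{\lam_0}$. The kernel in \eqref{mp} is positive, and so is its limit at the boundary. Hence $\bar f$ is symmetric about $x_2=\lam_0$, and
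\[
t\int\frac{\lam_0-y_2}{|y-\lam_0e_2|^2+t^2}\bar f(y)\,dy=0\quad\text{for all }t>0 .
\]
But the convergence in \eqref{bar} is uniform in $x_1$, so the left side tends to $\kappa\lam_0$. This contradiction shows that $\lam_0=0$.

The direction $e_2\perp e_1$ was arbitrary, so $v$ is axially symmetric. For $\lam>0$, \eqref{mp} now gives $-2\partial_2v=S_\lam>0$ on $\partial\Sigma_\lam$.

To see that (ii) occurs, minimize
\[
\int f\ln f\,dx'+\frac{n\pi}2\iint|x'-y'|f(x')f(y')\,dx'dy'
\]
over radial probability densities on $\R^{n-1}$ with finite first moment. The double integral is at least $\int|x'|f$, and $\int f\ln f\ge-\int|x'|f-C$. So minimizing sequences are weakly compact in $L^1$, and a minimizer exists by lower semicontinuity. It is positive and satisfies $\ln f+n\pi|\cdot|*f=\text{const}$. The logarithmic potential of length on the axis is $\pi|x'|$, up to an affine function. Hence $v=\frac1n\ln(|S^n|f/2)$ solves \eqref{eq}, with $\kappa=\pi$.
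\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\rho\le1$ we apply Theorem \ref{T1}. Otherwise $\rho=\frac32$. By Proposition \ref{Pgap}(b) and a diagonal argument, the pairs rescaled by $R$ and $M(R)$ converge, along a sequence, to the cone of Lemma \ref{Lcone}. It remains to show that $f$ is unbounded.

Blow up this cone at a point of one of its rays, and take another diagonal sequence. Since $M(R)/R\to\infty$, we obtain points $x^j$ and numbers $r_j,\theta_j\to\infty$ such that
\[
(\theta_jr_j)^{-1}W(x^j+r_jp)\to\dist(p,\R e).
\]
For each fixed large $\lam$ and all large $j$, these rescaled pairs satisfy the assumptions of Lemma \ref{Lmat} at radius $\lam$, with a constant independent of $\lam$. We take $x^j$ as the origin. Given $\eta>0$, \eqref{A} and \eqref{down} show that, for a suitable $\lam$ and large $j$,
\[
|A_{\lam r_j}(p)-\theta_j^2e\otimes e|\le\eta\theta_j^2\quad\text{for }|p|\le r_j .
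\]
The proof of \eqref{alg}, applied to $N_{\lam r_j}$, gives $|w^2+\theta_j^2|\le C\eta\theta_j^2+C\Lambda$. For $t\ge1$ we have $\Lambda\le|w|$. Choosing $\eta$ small, we conclude that $|w-i\theta_j|\le\theta_j/2$ for $|p|\le r_j$ and $t\ge1$.

By this gradient bound, $(\theta_jr_j)^{-1}W(r_jx,1)\to|x'|$ uniformly for $|x|\le\frac12$. So $W(\cdot,1)$ has an interior minimum point $x$ on the disc $\{x\cdot e=0,\ |x|\le r_j/2\}$. At $(x,1)$ we have $\mathrm{Im}\,w=W_t$. Therefore $\Lambda(x,1)\ge\theta_j/2$, while $\Lambda(x,12)\le\theta_j/8$. If $f$ were bounded, we would have $\Lambda(x,1)\le C+2\Lambda(x,12)$, which is false for large $j$.
\end{proof}

\end{document}
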